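\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Counting solutions of equations in recurrence sequences]{The number of solutions of linear equations in members of several recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a linear equation in $M$ members of finitely many non-degenerate linear recurrence sequences, with integer coefficients of absolute value at most $A$. Roots of maximal modulus that belong to different sequences are assumed to be multiplicatively independent. Ziegler proved an effective finiteness theorem for two simple sequences with dominant roots. We allow any number of sequences, multiple roots, several roots of maximal modulus and an arbitrary constant term. Apart from solutions in which consecutive terms of one sequence cancel to leading order, we show that there are at most $(C\log 2A)^M$ solutions. Here $C$ is effectively computable and depends only on the sequences. The exponential dependence on $M$ is best possible.
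\end{abstract}

\maketitle

\section{Introduction}

A linear recurrence sequence $(U_n)_{n=0}^\infty$ can be written as
\begin{equation}\label{eq:Binet}
 U_n=\sum_{\alpha}u_\alpha(n)\alpha^n
\end{equation}
with distinct non-zero numbers $\alpha$, the roots of the sequence, and non-zero polynomials $u_\alpha$. The sequence is simple if all $u_\alpha$ are constant. It is non-degenerate if no quotient of two distinct roots is a root of unity. A root is dominant if all other roots have smaller modulus. Our sequences are always defined over the integers, so that all numbers in \eqref{eq:Binet} are algebraic.

Senge and Straus \cite{SS} showed that only finitely many integers have at most $M$ non-zero digits in two multiplicatively independent bases. Stewart \cite{St} made this effective; see also Luca \cite{Lu}. Ziegler \cite[Theorem 1]{Zi} extended Stewart's result to the equation
\begin{equation}\label{eq:two}
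 a_1U_{n_1}+\cdots+a_kU_{n_k}=b_1V_{m_1}+\cdots+b_\ell V_{m_\ell}.
\end{equation}
He assumes that both sequences are simple and non-degenerate, that they have multiplicatively independent dominant roots, and that the coefficients satisfy a dominance condition. For digit expansions with $k+\ell\le M$ his bound for the indices is $(CM\log M)^{M-1}$.

In this paper we determine how fast the number of solutions can grow with the number of terms. We do so for the more general equation
\begin{equation}\label{eq:main}
 \sum_{i=1}^r\sum_{j=1}^{k_i}a_{ij}U^{(i)}_{n_{ij}}=c,\qquad n_{i1}>\dots>n_{ik_i}\ge0\quad(1\le i\le r),
\end{equation}
which has $M=k_1+\dots+k_r$ terms.

Counting results of this kind go back to Schlickewei \cite{Sc} for integer bases and to Peth\H{o} and Tichy \cite{PT} for recurrence bases; see Albayrak and Bell \cite{AB} for related recent work. They treat each term as a separate unknown of a unit equation. For a fixed group and $O(M)$ unknowns, Evertse \cite{Ev95} bounds the number of solutions without vanishing subsums by $\exp(O(M^3\log M))$. Bounds that are uniform in the group are given in \cite{ESS,AV}, and polynomial coefficients are treated in \cite{ScSc}. For two numeration systems, Ziegler's bound for the indices gives $\exp(O(M^2\log M))$ solutions.

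We prove the bound $\exp(O(M))$ for bounded coefficients, which is the correct order. It holds for any number of sequences, which need not be simple or have dominant roots, and it is uniform in $c$.

We determine the terms of a solution one after the other, starting with the largest, and show that on average each term leaves a bounded number of choices. Cutting a solution at a long gap is the device used in \cite{St,Lu,Zi}. In place of linear forms in logarithms we use the interval form of the Subspace Theorem due to Evertse and Ferretti \cite{EF}, always in a dimension that does not depend on $M$. The use of the Quantitative Subspace Theorem to count exceptional scales in a digit problem appears in Bugeaud and Evertse \cite{BE}. Determinant arguments and the distinction between small and large solutions are standard in this area, see for instance \cite{ESS}.

The results are stated in Section \ref{Sec:Results}, together with a technical statement, Theorem \ref{th:step}, from which they follow. Section \ref{Sec:Reduced} discusses the condition that we impose on the solutions. In Section \ref{Sec:Deduction} we derive the main results from Theorem \ref{th:step}. That theorem is proved in Section \ref{Sec:Proof}, after the preparations of Section \ref{Sec:Aux}. The examples in Section \ref{Sec:Examples} show that the order of our bound is correct.

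\section{Notations and statement of the main results}\label{Sec:Results}

Let $U^{(1)},\dots,U^{(r)}$ be non-degenerate linear recurrence sequences. Let $\rho_i$ be the largest modulus of a root of $U^{(i)}$, and call the roots of this modulus \emph{leading}. Let $g_i$ be the largest degree of $u_\alpha$ for a leading root $\alpha$ of $U^{(i)}$. The leading roots with $\deg u_\alpha=g_i$ are called \emph{principal}. Throughout we assume:
\begin{itemize}
\item[(H)] All $\rho_i$ exceed $1$, and any two leading roots of different sequences are multiplicatively independent.
\end{itemize}

A solution of \eqref{eq:main} is called \emph{reduced} if for every $i$ and every non-empty set $J\subseteq\{1,\dots,k_i\}$ of consecutive integers there is a principal root $\alpha$ of $U^{(i)}$ with
\begin{equation}\label{eq:reduced}
 \sum_{j\in J}a_{ij}\alpha^{n_{ij}}\ne0\qquad\text{and}\qquad\sum_{j\in J}a_{ij}u_\alpha(n_{ij})\alpha^{n_{ij}}\ne0 .
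\end{equation}
For simple sequences the two conditions coincide.

\begin{theorem}\label{th:main}
Assume {\rm(H)}. There is an effectively computable constant $C$, depending only on the sequences, with the following property. For all $M\ge1$, all non-zero integers $a_{ij}$ with $|a_{ij}|\le A$ and every integer $c$, equation \eqref{eq:main} has at most
$$(C\log 2A)^M$$
reduced solutions.
\end{theorem}

In many cases no condition on the solutions is needed if we count values instead of indices.

\begin{corollary}\label{cor:values}
Assume in addition that the characteristic polynomials of the sequences are irreducible. As $(n_{ij})$ runs through all solutions of \eqref{eq:main}, the $r$-tuple of inner sums $\sum_j a_{ij}U^{(i)}_{n_{ij}}$ takes at most $(1+C\log 2A)^M$ values.
\end{corollary}

By a \emph{numeration system} we mean a strictly increasing, simple, non-degenerate linear recurrence sequence $G$ with $G_0=1$ and with a dominant root. This covers integer bases and the Zeckendorf system. As in \cite{Zi}, we write $H_G(n)$ for the number of non-zero digits in the greedy $G$-expansion of $n$.

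\begin{theorem}\label{th:numeration}
Let $G^{(1)},\dots,G^{(r)}$ be numeration systems with pairwise multiplicatively independent dominant roots, and let $b_1,\dots,b_r$ be non-zero integers. There is an effectively computable constant $\tilde C$ such that, for all $c\in\Z$ and $M\ge1$, the system
$$b_1N_1+\dots+b_rN_r=c,\qquad H_{G^{(1)}}(N_1)+\dots+H_{G^{(r)}}(N_r)\le M$$
has at most $\tilde C^M$ solutions in non-negative integers $N_i$. For two such systems $G,G'$ and $M\ge2$ we have
\begin{equation}\label{eq:order}
 \log\#\{n\ge0: H_G(n)+H_{G'}(n)\le M\}\asymp M .
\end{equation}
\end{theorem}

\begin{remark}
No restriction is placed on the size of the integers in Theorem \ref{th:numeration}. Ziegler \cite[Conjecture 1]{Zi} conjectured that the integers in \eqref{eq:order} satisfy $\log n\le e^{O(M)}$. Counting digit patterns, this would leave $\exp(O(M^2))$ integers. Theorem \ref{th:numeration} gives unconditionally the count that would follow from the much stronger bound $\log n=O(M)$. However, our method does not bound the size of the solutions, and we do not prove the conjecture.
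\end{remark}

The technical theorem needs some further notation. Put
$$\phi_i(n)=n\log\rho_i+g_i\log(n+1),$$
and call $\lceil\phi_i(n)\rceil$ the \emph{level} of a term $aU^{(i)}_n$. We list the terms of a solution as $W_1,\dots,W_M$, with levels $x_1\ge\dots\ge x_M\ge0$. Ties are broken by the lexicographic order of $(i,j)$, so the terms of each sequence keep their order. Put
$$R_p=W_1+\dots+W_{p-1}-c=-(W_p+\dots+W_M).$$

Let $t_0$ be the least power of two with $t_0\ge\log 3A$. A \emph{scale} is a power of two that is at least $t_0$. A \emph{dyadic interval} is an interval $[kt,(k+1)t)$, where $k\ge 0$ is an integer and $t\ge1$ is a power of two. We write $I(x,t)$ for the dyadic interval of length $t$ that contains $x$. A \emph{window} is either $[0,\infty)$ or a dyadic interval of length greater than $t_0$ that does not contain $0$.

Let $X_p$ be the largest scale not exceeding $\max\{x_p,t_0\}$, and let $Y_p$ be the least scale that is at least $\log X_p$. Let $K\ge4$ be a power of two. A scale $t\le X_p$ is \emph{quiet} for $p$ if no level lies in $[x_p-Kt,x_p-t)$ and
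\begin{equation}\label{eq:ranges}
 Y_p<t\le X_p/K^2\qquad\text{or}\qquad t_0<t\le Y_p/K^2 .
\end{equation}
All other scales $t\le X_p$ are \emph{busy} for $p$, and then we call $I(x_p,t)$ a \emph{busy interval}. The scales $t_0$, $Y_p$ and $X_p$ are always busy. A busy interval of length greater than $t_0$ is a window.

\begin{theorem}\label{th:step}
Assume {\rm(H)}. There are effectively computable constants $K$ and $C_1$, depending only on the sequences, with the following property. Let $A$ be given. To every integer $R$, window $I$ and integer $m\ge1$ one can assign a family $\mathcal F(R,I,m)$ of at most $C_1^m$ dyadic intervals such that the following holds.

Whenever a reduced solution has $R_p=R$ and $x_p\in I$, there are $m\ge1$ and a scale $\sigma$ with $I(x_p,\sigma)\in\mathcal F(R,I,m)$ such that the scales $\sigma,2\sigma,\dots,2^{m-1}\sigma$ are busy for $p$ and smaller than the length of $I$.
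\end{theorem}

The point is that $\sigma$ may be arbitrarily small compared with the length of $I$. Only the busy scales contribute to the number of choices.

The constants $C_1,C_2,\dots$ and all implied constants are effectively computable and depend only on the sequences. While a parameter such as $\eps$, $B$ or $K$ is being chosen, the implied constants in the estimates do not depend on it.

\section{Notes on reduced solutions}\label{Sec:Reduced}

Suppose that every sequence has a positive leading root, that the leading roots are simple, and that for each $i$ the coefficients $a_{ij}$ have the same sign. Then every solution is reduced. This applies in particular to digit expansions.

By \cite[Proposition 1]{Zi}, Ziegler's dominance condition says that \eqref{eq:reduced} holds for the initial segments $J$ and every choice of the indices. We ask for \eqref{eq:reduced} on all segments, but only for the solution at hand. The inner segments cannot be ignored in a bound that is uniform in $c$. Indeed, $(1,1,-1,-1)$ admits dominance for the Fibonacci sequence, but
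$$F_{n_1}+F_{n_2}-F_{n_3}-F_{n_4}=F_N$$
has the solutions $(N,n,n-1,n-2)$ for all $2\le n<N$. For irreducible characteristic polynomials all non-reduced solutions contain a vanishing block of this kind.

\begin{proof}[Proof of Corollary \ref{cor:values}]
The sequences are simple. If \eqref{eq:reduced} fails for some $i$ and $J$, then by conjugation $\sum_{j\in J}a_{ij}\alpha^{n_{ij}}=0$ for every root $\alpha$ of $U^{(i)}$. Hence the terms with $j\in J$ add up to zero, and we delete them. Repeating this, we reach a reduced solution, possibly empty, of an equation formed by a subset of the terms of \eqref{eq:main}. The inner sums have not changed. Now sum the bound of Theorem \ref{th:main} over all subsets.
\end{proof}

\section{Deduction of Theorems \ref{th:main} and \ref{th:numeration} from Theorem \ref{th:step}}\label{Sec:Deduction}

In this section $K$ is fixed as in Theorem \ref{th:step}.

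\begin{lemma}\label{lem:busy}
A solution has at most $C_2M$ distinct busy intervals.
\end{lemma}

\begin{proof}
For each $p$ only $O(1)$ scales $t\le X_p$ violate \eqref{eq:ranges}. They account for $O(M)$ intervals. For every other busy interval $I(x_p,t)$ choose $q$ with $t<x_p-x_q\le Kt$. The gaps $\Delta_l=x_l-x_{l+1}$ with $p\le l<q$ are at most $Kt$, and their sum exceeds $t$. We charge $\Delta_l/t$ to each of these indices $l$, so the interval distributes a charge greater than $1$.

An interval of length $t$ that charges $l$ meets $[x_l,x_l+Kt]$, and there are at most $K+1$ such intervals. So the total charge of $l$ is at most
$$(K+1)\sum_{t\ge\Delta_l/K}\frac{\Delta_l}{t}\le2K(K+1),$$
where $t$ runs through scales. Summing over $l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We encode a reduced solution with the help of a list of nested intervals. At the start the list consists of $[0,\infty)$ alone. For $p=1,\dots,M$ we proceed as follows.
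\begin{enumerate}
\item As long as the last interval does not contain $x_p$, remove it.
\item As long as the last interval $I$ is longer than $t_0$, apply Theorem \ref{th:step} to $R_p$ and $I$. Record $m$ and the place of $I(x_p,\sigma)$ in a fixed enumeration of $\mathcal F(R_p,I,m)$. Append the $m$ busy intervals $I(x_p,2^{m-1}\sigma),\dots,I(x_p,\sigma)$.
\item Now the last interval has length $t_0$. It contains $\lceil\phi_i(n)\rceil$ for $O(t_0)$ pairs $(i,n)$. Record which of them belongs to $W_p$.
\end{enumerate}

No interval is appended twice. Indeed, the intervals still in the list are longer than the new ones, and a removed interval lies to the right of all later levels. By Lemma \ref{lem:busy}, the sum of all recorded values of $m$ is at most $C_2M$. The same bound holds for the number of removals.

The course of the procedure is therefore described by a word of length $O(M)$ in four letters. They stand for a removal, an appended interval, the end of an application of Theorem \ref{th:step}, and step (3). There are $e^{O(M)}$ such words. For a given word, the remaining records can be chosen in at most $C_1^{C_2M}(O(t_0))^M$ ways.

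The word and the records determine the solution. For once $W_1,\dots,W_{p-1}$ and the current list are known, so is $R_p$, and we can repeat steps (1) to (3). This gives the sequence and the index of $W_p$. Its coefficient is the first unused coefficient of that sequence. Since $t_0\ll\log 2A$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:numeration}]
The dominant roots are real and greater than $1$, and the digits are bounded. Inserting the expansions of the $N_i$, we obtain a reduced solution of an equation \eqref{eq:main} with at most $M$ terms. Here $A$ depends only on the systems and on the $b_i$. There are at most $(2rA+1)^M$ such equations, so Theorem \ref{th:main} gives the upper bounds. For the lower bound in \eqref{eq:order}, note that every $n<\min\{G_k,G'_k\}$ with $k=\lfloor M/2\rfloor$ is counted.
\end{proof}

\section{Some auxiliary results}\label{Sec:Aux}

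Let $\alpha_1,\dots,\alpha_d$ be the leading roots of all the sequences, and write $u_\nu=u_{\alpha_\nu}$. Let $\K\subset\C$ be a number field that contains the $\alpha_\nu$ and the coefficients of the $u_\nu$. We normalize its absolute values $\|\cdot\|_w$ so that the product formula holds and
$$h(z)=\sum_w\log\max\{1,\|z\|_w\}$$
is the absolute logarithmic height. We use freely the standard bounds for heights of sums and products. We also use Liouville's inequality, which says that $|\log\|z\|_w|\le h(z)$ and $|\log|z||\ll h(z)$ for $z\in\K^*$. Let $S$ be a finite set of places, containing the archimedean ones, such that all $\alpha_\nu$ are $S$-units.

An \emph{octave} is an interval $[2^k,2^{k+1})$ with an integer $k\ge0$. The letter $\delta$ always denotes a number with $0<\delta\le1/2$.

\subsection*{Small sums}
The following result is a case of \cite[Theorem 1.2]{EF}. We have used that the exceptional subspace in that theorem is defined by vanishing subsums \cite[(1.7)]{EF}.

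\begin{theorem}[Evertse and Ferretti]\label{th:EF}
Let $n\ge2$ and $0<\vartheta\le1$. For $w\in S$ let $L_{1w},\dots,L_{nw}$ be linearly independent forms taken from $\{Z_1,\dots,Z_n,Z_1+\dots+Z_n\}$. Let $\gamma_{iw}$ be real numbers with $\sum_i\gamma_{iw}=0$ for each $w\in S$ and $\sum_{w\in S}\max_i\gamma_{iw}\le1$. Put
$$H_Q(\mathbf z)=\prod_{w\in S}\max_i\bigl(\|L_{iw}(\mathbf z)\|_wQ^{-\gamma_{iw}}\bigr)\prod_{w\notin S}\max_i\|z_i\|_w$$
and $\Omega=\vartheta^{-1}\log 6n$. There are at most $10^52^{2n}n^{10}\vartheta^{-2}\log(6n/\vartheta)$ numbers $Q_k>1$ with the following property. If $Q\ge n^{1/\vartheta}$ and $H_Q(\mathbf z)\le Q^{-\vartheta}$ for some $\mathbf z\in\K^n$ without vanishing subsums, then $Q_k\le Q<Q_k^{\Omega}$ for some $k$.
\end{theorem}

From it we derive a counting version of the classical lower bound for sums of $S$-units (cf.\ \cite{Ev84}). The rounding argument in the proof goes back to Mahler.

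\begin{lemma}\label{lem:sums}
Consider the numbers $t\ge1$ for which there are $n\le d$, a place $w_1\in S$, $S$-units $\xi_i$ and elements $\beta_i\in\K^*$ with $h(\xi_i)\le t/\delta$ and $h(\beta_i)\le t/(4d^2)$, such that the numbers $z_i=\beta_i\xi_i$ satisfy
\begin{equation}\label{eq:small}
 0<\|z_1+\dots+z_n\|_{w_1}\le e^{-t}\min_i\|z_i\|_{w_1}.
\end{equation}
These numbers $t$ lie in at most $\delta^{-O(1)}$ octaves.
\end{lemma}

\begin{proof}
Deleting a vanishing subsum preserves \eqref{eq:small}, so we may assume that there is none. Clearly $n\ge2$. Let $s=|S|$. For $w\in S$ put $L_{iw}=Z_i$ and $l_{iw}=\log\|\xi_i\|_w$, with the exception
$$L_{1w_1}=Z_1+\dots+Z_n,\qquad l_{1w_1}=\log\|\xi_1\|_{w_1}-t .$$
Round each $l_{iw}$ up to the next multiple $l'_{iw}$ of $t/(4ns)$, and let $l'_w$ be the mean of $l'_{1w},\dots,l'_{nw}$. Then $|l'_{iw}|\le2t/\delta$, and the product formula gives $\sum_{w\in S} l'_w\le-3t/(4n)$. Put
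$$\log Q=4st/\delta,\qquad\gamma_{iw}=(l'_{iw}-l'_w)/\log Q .$$
The $\gamma_{iw}$ satisfy the conditions of Theorem \ref{th:EF}. They are determined by the integers $4nsl'_{iw}/t$, so there are only $\delta^{-O(1)}$ possible tuples $(\gamma_{iw})$.

For $w\in S$ we have $\|L_{iw}(\mathbf z)\|_w\le e^{l'_{iw}}\|\beta_i\|_w$. Hence
$$\log H_Q(\mathbf z)\le\sum_{w\in S}l'_w+\sum_ih(\beta_i)\le-\frac t{2n}=-\frac{\delta}{8ns}\log Q .$$
We apply Theorem \ref{th:EF} with $\vartheta=\delta/(8ns)$ to each choice of $n$, $w_1$ and $(\gamma_{iw})$. Either $t<2n\log n$, or $t$ lies in one of $\delta^{-O(1)}$ intervals whose endpoints have ratio $O(1/\delta)$.
\end{proof}

\subsection*{Heights at a given level}
From now on $x,y,y'$ denote non-negative integers. If $\alpha_\nu$ belongs to $U^{(i)}$, let $n_\nu(x)$ be the largest $n\ge0$ with $\phi_i(n)\le x$. Put $\omega_\nu(x)=\alpha_\nu^{n_\nu(x)}$ and $\omega_0(x)=1$. The increments of $\phi_i$ lie between two positive constants. Therefore
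$$|\omega_\nu(x)|\asymp e^x(x+1)^{-g_i},\qquad 1+|n_\nu(x)-n_\nu(y)|\asymp1+|x-y| .$$
It follows that the $S$-units $\pi_\nu=\omega_\nu(x)/\omega_\nu(y)$ satisfy
\begin{equation}\label{eq:pi}
 \log|\pi_\nu|=x-y+O(\log(2+|x-y|)),\qquad h(\pi_\nu)\ll|x-y|\qquad(1\le\nu\le d).
\end{equation}
Moreover,
\begin{equation}\label{eq:indep}
 1+h(\pi_\mu/\pi_\nu)\gg|x-y|\qquad(0\le\mu<\nu\le d).
\end{equation}
For $\mu=0$ this holds because $h(\alpha_\nu)>0$. For two roots of the same sequence we have $n_\mu=n_\nu$, and $h(\alpha_\mu/\alpha_\nu)>0$ by non-degeneracy. For roots of different sequences we use (H) and the effective estimate $h(\alpha_\mu^k\alpha_\nu^l)\gg\max\{|k|,|l|\}$, see \cite[Lemma 3]{Zi}.

For $\vv=(v_1,\dots,v_d)\in\K^d$ put
$$h_x(\vv)=\max_\nu h(v_\nu/\omega_\nu(x)),\qquad|\vv|_x=\max_\nu|v_\nu/\omega_\nu(x)| .$$
By \eqref{eq:pi} we have $h_y(\vv)\le h_x(\vv)+O(|x-y|)$.

Let $T\subseteq\K^d$ be a non-empty affine subspace. Spans are always meant in the affine sense. An \emph{equation} of $T$ is a non-zero vector $(\lambda_0,\dots,\lambda_d)\in\K^{d+1}$ such that $\lambda_0+\sum_{\nu\ge1}\lambda_\nu v_\nu=0$ on $T$. It is \emph{minimal} if its support is minimal under inclusion. Up to a factor, a minimal equation is determined by its support. Every equation is a linear combination of minimal ones.

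We call $T$ \emph{oblique} if it contains no line parallel to a coordinate axis. Equivalently, every $\nu\ge1$ lies in the support of a minimal equation. Subspaces of an oblique space are oblique. For oblique $T$ put
$$h_y(T)=1+\max h\left(\frac{\lambda_\mu\omega_\mu(y)}{\lambda_\nu\omega_\nu(y)}\right),$$
where the maximum is taken over all minimal equations and all $\mu,\nu$ in their support.

\begin{lemma}\label{lem:heightT}
Let $T$ be oblique.
\begin{itemize}
\item[(a)] If $s\ge1$ and $T$ is spanned by points with $h_y(\vv)\le s$, then $h_y(T)\ll s$.
\item[(b)] If $T\ne\{0\}$, there is a $y$ such that $h_x(T)\gg h_y(T)+|x-y|$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take at most $d+1$ such points that span $T$. Given a minimal equation, the non-zero numbers $\lambda_\mu\omega_\mu(y)$ solve a homogeneous linear system whose coefficients have height at most $s$. The solution is unique up to a factor, so Cramer's rule gives the claim.

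(b) Some point of $T$ has a coordinate $v_\nu\ne0$. A minimal equation with $\lambda_\nu\ne0$ then has a second non-zero coefficient. By \eqref{eq:indep} we get $h_x(T)+h_y(T)\gg|x-y|$ for all $x$ and $y$. In particular $h_y(T)$ attains a minimum, and we choose $y$ where it does.
\end{proof}

The next lemma is our source of oblique subspaces.

\begin{lemma}\label{lem:span}
There is an effective constant $\eps_0>0$ with the following property. Let $t\ge1/\eps_0$, and let $\theta_0,\dots,\theta_d\in\C$ with $|\theta_\nu|\ge e^{-\eps_0t}$ for $\nu\ge1$. The points $\vv\in\K^d$ with
$$h_y(\vv)\le\eps_0t,\qquad\Bigl|\theta_0+\sum_{\nu\ge1}\theta_\nu v_\nu/\omega_\nu(y)\Bigr|\le e^{-t},$$
if there are any, span an oblique subspace.
\end{lemma}

\begin{proof}
Otherwise some unit vector $\mathbf e_\nu$ satisfies $\omega_\nu(y)\mathbf e_\nu=\sum_k\beta_k(\vv_k-\vv_0)$, with affinely independent points $\vv_0,\vv_1,\dots$ of this kind. By Cramer's rule $h(\beta_k)\ll\eps_0t$. Applying the linear part of the given form, we obtain $|\theta_\nu|\le e^{-t+O(\eps_0t)}$. This is false if $\eps_0$ is small.
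\end{proof}

\subsection*{Points close to an oblique subspace}
Suppose that $T$ has small height at level $y$. We show that points of small height at a distant level $x$ can be close to $T$ only at a few exceptional scales.

\begin{lemma}\label{lem:far}
There are an effective constant $0<\eps<1$ and, for each $\delta$, a union $\mathcal E(\delta)$ of at most $\delta^{-O(1)}$ octaves with the following property. Let $T$ be oblique, $\vv\in T$ and $\vv'\in\K^d\setminus\{0\}$. If
$$h_y(T)\le\eps t,\qquad h_x(\vv')\le\eps t,\qquad|\vv-\vv'|_x\le e^{-t},\qquad t\le|x-y|\le t/\delta,$$
then $t\in\mathcal E(\delta)$.
\end{lemma}

\begin{proof}
Note that $\eps t\ge1$. We include in $\mathcal E(\delta)$ all $t\ge1$ with $\log(2+t/\delta)>\eps t$. By \eqref{eq:pi} we may then assume that $|\pi_\mu|=e^{x-y+O(\eps t)}$ for $\mu\ge1$.

Choose $\nu$ with $v'_\nu\ne0$, and a minimal equation with $\lambda_\nu\omega_\nu(y)=1$. The set $J$ of all $\mu\ge1$ with $z_\mu:=\lambda_\mu v'_\mu\ne0$ is not empty. For $\mu\in J$ we have
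$$z_\mu=\beta_\mu\pi_\mu,\qquad\beta_\mu=\lambda_\mu\omega_\mu(y)\frac{v'_\mu}{\omega_\mu(x)},\qquad h(\beta_\mu)\le2\eps t,\qquad|z_\mu|=e^{x-y+O(\eps t)} .$$
Since $\vv$ satisfies the equation,
\begin{equation}\label{eq:near}
 \Bigl|\lambda_0+\sum_{\mu\in J}z_\mu\Bigr|=\Bigl|\sum_{\mu\ge1}\lambda_\mu(v'_\mu-v_\mu)\Bigr|\le e^{x-y-t+O(\eps t)} .
\end{equation}
Either $\lambda_0=0$ or $|\lambda_0|=e^{O(\eps t)}$. If $x-y\ge t$, then $\lambda_0$ can be absorbed in the right side of \eqref{eq:near}. If $x-y\le-t$, then \eqref{eq:near} gives $|\lambda_0|\le e^{-t+O(\eps t)}$, so $\lambda_0=0$ for small $\eps$. In both cases, for small $\eps$,
\begin{equation}\label{eq:hom}
 \Bigl|\sum_{\mu\in J}z_\mu\Bigr|\le e^{-t/2}\min_{\mu\in J}|z_\mu| .
\end{equation}

We claim that some of the $z_\mu$ satisfy \eqref{eq:small} with $\kappa t$ in place of $t$, where $\kappa>0$ does not depend on $\eps$. If the sum in \eqref{eq:hom} is not zero, this holds at the place given by $\K\subset\C$.

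Otherwise take a minimal vanishing subsum. It contains two terms $z_\mu,z_{\mu'}$, and \eqref{eq:indep} gives $h(z_\mu/z_{\mu'})\gg t$ for small $\eps$. The places outside $S$ contribute at most $4\eps t$ to this height. Hence $\log\|z_\mu/z_{\mu'}\|_{w_1}\gg t$ for some $w_1\in S$. Order the terms of the subsum by their size at $w_1$. For a suitable $\kappa$, two neighbours differ by a factor of at least $e^{2\kappa t}$. The sum of the terms above this jump is non-zero by minimality. It is the negative of the sum of the terms below the jump. Since $de^{-2\kappa t}\le e^{-\kappa t}$ for small $\eps$, the claim follows.

Finally we require $\eps\le\kappa/(8d^2)$. Since $h(\pi_\mu)\ll t/\delta$, Lemma \ref{lem:sums} applies to $\kappa t$, with a fixed small multiple of $\delta$ in place of $\delta$. This confines $t$ to $\delta^{-O(1)}$ octaves.
\end{proof}

In the following proposition there is no longer any assumption on the height of $T$.

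\begin{proposition}\label{prop:core}
There is an effective constant $\eps_1>0$ with the following property. For every oblique $T$, every $\delta$ and every power of two $f$, there is a family $\mathcal G(T,\delta,f)$ of at most $\delta^{-O(1)}$ dyadic intervals such that the following holds. Let $t\ge1$ be a power of two, and let $\vv\in T$ be non-zero with $h_x(\vv)\le t/\delta$. Assume that
\begin{itemize}
\item[(i)] $t=f$, or
\item[(ii)] there is a non-zero $\vv'\in\K^d\setminus T$ with $h_x(\vv')\le\eps_1t$ and $|\vv-\vv'|_x\le e^{-t}$.
\end{itemize}
Then $I(x,t)\in\mathcal G(T,\delta,f)$.
\end{proposition}

\begin{proof}
We use induction on $\dim T$, and we may assume that $T\ne\{0\}$. Fix $y$ as in Lemma \ref{lem:heightT}(b), and put
$$D=h_y(T),\qquad E=D+|x-y| .$$
Let $B\ge2/\eps$ be a large constant. We distinguish two cases.

\medskip\noindent\textbf{Case 1: $E>Bt/\delta$.}
Then $h_x(\vv)<E/B$ and $E>B$. If $D>\eps|x-y|$, then $E\asymp D$. Otherwise $|x-y|\le E\le2|x-y|$ and $h_x(\vv)\le\eps|x-y|$. Then Lemma \ref{lem:far}, with $\vv'=\vv$ and $|x-y|$ in place of $t$, gives $|x-y|\in\mathcal E(1/2)$. So $E$ lies in one of $O(1)$ octaves $[E_0,2E_0)$ that depend only on $T$.

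For each of these octaves fix $O(B)$ points $y'$ such that every non-negative integer within $2E_0$ of $y$ is within $E_0/B$ of one of them. For a point $y'$ that is this close to $x$ we have
\begin{equation}\label{eq:sub}
 h_{y'}(\vv)\le C_3E_0/B,
\end{equation}
where $C_3\ge2$, so that the right side is at least $1$. Let $T'$ be the span of all points of $T$ that satisfy \eqref{eq:sub}. By Lemma \ref{lem:heightT},
$$h_{y'}(T')\ll E_0/B,\qquad h_{y'}(T)\gg D+|y'-y|\ge E_0/2 .$$
We fix $B$ so large that this forces $T'\ne T$. Thus $\vv$ lies in one of $O(1)$ proper subspaces $T'$, which depend only on $T$. In particular, Case 1 does not occur if $\dim T=0$. The hypotheses remain true with $T'$ in place of $T$, and we include the families $\mathcal G(T',\delta,f)$ in $\mathcal G(T,\delta,f)$.

\medskip\noindent\textbf{Case 2: $E\le Bt/\delta$.}
For given $t$ there are $O(1/\delta)$ possible intervals $I(x,t)$. It remains to show that (ii) leaves at most $\delta^{-O(1)}$ values of $t$.

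Take a minimal equation that $\vv'$ does not satisfy. Normalize it so that one of the numbers $\lambda_\nu\omega_\nu(y)$ equals $1$. Its value at $\vv'$ is
$$\Lambda=\lambda_0+\sum_{\mu\ge1}\lambda_\mu v'_\mu=\sum_{\mu\ge1}\lambda_\mu(v'_\mu-v_\mu)\ne0 .$$
The first expression gives $h(\Lambda)\ll E+\eps_1t$, and the second gives $|\Lambda|\le e^{-t+O(E)}$. For small $\eps_1$, Liouville's inequality yields $t\le C_4E$, where $C_4\ge1$ does not depend on $\eps_1$. We also require $\eps_1\le\eps/(2C_4)$, and we put $t'=t/(2C_4)\le E/2$.

If $D>\eps t'$, then $\delta D/B\le t<2C_4D/\eps$. This leaves $O(\log(1/\delta))$ powers of two. If $D\le\eps t'$, then
$$t'\le|x-y|\le2C_4Bt'/\delta,$$
and Lemma \ref{lem:far} gives $t'\in\mathcal E(\delta/(2C_4B))$. This leaves $\delta^{-O(1)}$ powers of two.

\medskip
The induction has at most $d$ steps, so the total number of intervals is $\delta^{-O(1)}$.
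\end{proof}

\section{Proof of Theorem \ref{th:step}}\label{Sec:Proof}

Let $K$ be a large power of two. Fix a reduced solution and an index $p$, and write $x,X,Y,R$ for $x_p,X_p,Y_p,R_p$. We have $|W_q|\ll Ae^{x_q}$, and the same bound holds for the contribution of each root to $W_q$. For some fixed $0<\eta\le1/2$, the non-leading roots contribute $O(Ae^{(1-\eta)x_q})$. Each level is taken by $O(1)$ terms, so these bounds can be summed over $q$ as geometric series.

We work in two ranges of scales. The \emph{upper range} is $Y\le t\le X/K^2$, and there we put $f=Y$. The \emph{lower range} is $t_0\le t\le Y/K^2$, and there we put $f=t_0$. For $t$ in either range we have $X\le x<2X$, $\log A\le t$ and $Kt\le x/K\le\eta x$. In the upper range $\log x\ll t$. In the lower range $Y<2\log X$, so $X\ge e^{2Kt}$.

For a scale $t$ in one of the ranges we define $\vv(t)\in\K^d$. If $\alpha_\nu$ belongs to $U^{(i)}$, let $\sum^*$ run over the terms $W_q=aU^{(i)}_n$ of this sequence with $q\ge p$ and $x_q\ge x-t$. Put
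$$v_\nu(t)=\begin{cases}
 \sum^*a\,u_\nu(n)\alpha_\nu^n&\text{in the upper range,}\\
 \sum^*a\,\alpha_\nu^n&\text{in the lower range, if $\alpha_\nu$ is principal,}\\
 0&\text{in the lower range otherwise.}
\end{cases}$$
We have
\begin{equation}\label{eq:v}
 \vv(t)\ne0,\qquad h_x(\vv(t))\le C_5t,
\end{equation}
where $C_5\ge1$. The first statement follows from \eqref{eq:reduced}, because the terms taken from the sequence of $W_p$ are consecutive. For the second, note that $v_\nu(t)/\omega_\nu(x)$ is a Laurent polynomial in $\alpha_\nu$ with exponents $O(t)$. Up to a fixed denominator, its coefficients are algebraic integers whose conjugates have modulus at most $e^{O(t)}$.

If $t$ is quiet and $\tau\ge t$ lies in the same range, then for large $K$
\begin{equation}\label{eq:dist}
 |\vv(\tau)-\vv(t)|_x\le e^{-Kt+O(t)}\le e^{-Kt/2}.
\end{equation}
Indeed, the difference involves only terms of level less than $x-Kt$. In the upper range we use $|\omega_\nu(x)|=e^{x+O(t)}$. In the lower range the levels involved are at least $x/2$, so that $|\alpha_\nu^n/\omega_\nu(x)|\ll e^{x_q-x}$.

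Now recall that $R=-(W_p+\dots+W_M)$. For quiet $t$, the non-leading roots and the terms of level less than $x-Kt$ contribute $O(Ae^{x-Kt})$. Hence
\begin{equation}\label{eq:R}
 \Bigl|R+\sum_{\nu=1}^d{\sum}^*a\,u_\nu(n)\alpha_\nu^n\Bigr|\le e^{x-Kt+O(t)} .
\end{equation}
In the upper range the double sum equals $v_1(t)+\dots+v_d(t)$.

We now construct $\mathcal F(R,I,m)$. In each case below we choose $m$ and $\sigma$, and we show that $I(x,\sigma)$ belongs to a collection of $2^{O(m)}$ intervals that depends only on $A$, $R$, $I$ and $m$. The family $\mathcal F(R,I,m)$ is the union of these collections.

\medskip\noindent\textbf{Case 1: $I=[y,y+2t)$, and $t$ is busy.}
We take $m=1$ and $\sigma=t$. Then $I(x,\sigma)$ is one of the two halves of $I$.

\medskip\noindent\textbf{Case 2: $I=[y,y+2t)$, and $t$ is quiet.}
The window $I$ is contained in $[X,2X)$. So it determines $X$, $Y$, the range of $t$ and the number $f$. Put $\theta_0=e^{-y}R$, and for $\nu\ge1$ put
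$$\theta_\nu=\begin{cases}
 e^{-y}\omega_\nu(y)&\text{in the upper range,}\\
 e^{-y}u_\nu(n_\nu(y))\omega_\nu(y)&\text{in the lower range, if $\alpha_\nu$ is principal,}\\
 1&\text{in the lower range otherwise.}
\end{cases}$$
Then $|\theta_\nu|=e^{O(t)}$ for $\nu\ge1$. In the lower range this uses that $y\ge X\ge e^{2Kt}$ is large. Moreover,
\begin{equation}\label{eq:theta}
 \Bigl|\theta_0+\sum_{\nu\ge1}\theta_\nu v_\nu(t)/\omega_\nu(y)\Bigr|\le e^{-Kt+O(t)} .
\end{equation}
In the upper range this is \eqref{eq:R}. In the lower range we omit from \eqref{eq:R} the roots that are not principal, and we replace $u_\nu(n)$ by $u_\nu(n_\nu(y))$ for the others. Since $n\asymp x$ and $n-n_\nu(y)=O(t)$, the error is $O(Ate^x/x)$. This is admissible because $x\ge e^{2Kt}$.

We also have $h_y(\vv(t))\ll t$. For large $K$ we can therefore apply Lemma \ref{lem:span} with $Kt/2$ in place of $t$. It gives an oblique subspace $T$ that contains $\vv(t)$ and depends only on $A$, $R$ and $I$.

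Let $\tau$ be the least scale in $[f,t]$ with $\vv(\tau)\in T$. If $\tau=f$, put $\sigma=f$ and $m=1$. If $\tau>f$, then $\vv(\tau/2)\ne\vv(\tau)$. So some level lies in $[x-\tau,x-\tau/2)$, and $\tau/2$ is busy. In this case let $\sigma=2^{-m}\tau$ be the least scale $\sigma\ge f$ such that $\sigma,2\sigma,\dots,\tau/2$ are all busy. In both situations the scales $\sigma,\dots,2^{m-1}\sigma$ are as required. By \eqref{eq:v},
$$h_x(\vv(\tau))\le\sigma/\delta,\qquad\text{where }\delta=(2^mC_5)^{-1}.$$

If $\sigma=f$, then $I(x,\sigma)\in\mathcal G(T,\delta,f)$ by Proposition \ref{prop:core}(i). If $\sigma>f$, then $\sigma/2$ is quiet. The point $\vv'=\vv(\sigma/2)$ is non-zero, and it lies outside $T$ by the choice of $\tau$. For $K\ge2C_5/\eps_1$, inequalities \eqref{eq:v} and \eqref{eq:dist} give
$$h_x(\vv')\le\eps_1K\sigma/4,\qquad|\vv(\tau)-\vv'|_x\le e^{-K\sigma/4}.$$
By Proposition \ref{prop:core}(ii) we have $I(x,K\sigma/4)\in\mathcal G(T,\delta,f)$, and $I(x,\sigma)$ is one of the $K/4$ equal parts of this interval. Once $K$ is fixed, this leaves $2^{O(m)}$ intervals.

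\medskip\noindent\textbf{Case 3: $I=[0,\infty)$.}
Let $\sigma\ge Y$ be the least scale such that $\sigma,2\sigma,\dots,X$ are all busy, and write $X=2^{m-1}\sigma$. Since $x<2^m\sigma$, each value of $\sigma$ leaves at most $2^m$ intervals. So it suffices to show that there are $2^{O(m)}$ possible values of $\sigma$.

Suppose that $\sigma=Y$. Then either $\sigma=t_0$, or $\sigma<2\log X\le2\sqrt X$ and hence $\sigma<2^{m+1}$.

Now let $\sigma>Y$. Then $t=\sigma/2$ is quiet and lies in the upper range. If $|R|>e^{x/2}$, then $X\asymp\log|R|$, because $|R|\ll Ae^x$. This leaves $O(1)$ values of $\sigma$. If $|R|\le e^{x/2}$, then \eqref{eq:R} gives
$$|v_1(t)+\dots+v_d(t)|\le e^{x-Kt+O(t)} .$$
The hyperplane $T$ given by $v_1+\dots+v_d=0$ is oblique, and $h_0(T)=1$. Changing the first coordinate of $\vv(t)$, we find $\vv\in T$ with $|\vv-\vv(t)|_x\le e^{-Kt/2}$. Further, $Kt/2\le x\le2^mKt/2$. For large $K$, Lemma \ref{lem:far} applies with $y=0$, $\vv'=\vv(t)$, $\delta=2^{-m}$ and $Kt/2$ in place of $t$. It shows that $K\sigma/4\in\mathcal E(2^{-m})$, which leaves $2^{O(m)}$ values of $\sigma$.

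\medskip
All conditions on $K$ are effective and depend only on the sequences. This completes the proof of Theorem \ref{th:step}.\qed

\section{Examples}\label{Sec:Examples}

We first show that exponential growth in $M$ occurs already for equation \eqref{eq:two} with $A=1$. Let $F_0=1$, $F_1=2$ and $F_{n}=F_{n-1}+F_{n-2}$. Every positive integer below $F_N$ has at most $N$ non-zero digits in its Zeckendorf expansion, and at most $N$ in its binary expansion. So for some $k,\ell\le N$ the equation
$$F_{n_1}+\dots+F_{n_k}=2^{m_1}+\dots+2^{m_\ell}$$
has at least $(F_N-1)/N^2$ solutions, all of them reduced. Hence the bound of Theorem \ref{th:main} cannot be replaced by $e^{o(M)}$.

Next, the base of the exponential must depend on $A$. The equation
$$\sum_{j=1}^M2^{jM}\,2^{n_j}=2^{M^2}(2+2^2+\dots+2^M)$$
has the reduced solution $n_j=M^2-jM+\psi(j)$ for every permutation $\psi$ of $\{1,\dots,M\}$. Here $A=2^{M^2}$, and there are at least $M!\ge(M/e)^M$ solutions. So $\log2A$ in Theorem \ref{th:main} cannot be replaced by a function that is $o(\sqrt{\log2A})$.

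Finally, consider
$$\sum_{j=1}^{k_1}(l_j+1)2^{l_j}-\sum_{j=1}^{k_2}3^{m_j}+\sum_{j=1}^{k_3}\Bigl((2+\sqrt{-1})^{n_j}+(2-\sqrt{-1})^{n_j}\Bigr)=c,$$
with strictly decreasing non-negative indices in each sum. There are three sequences, the first is not simple, and the third has no dominant root. Each of these features places the equation outside the scope of \cite[Theorem 1]{Zi}. Hypothesis (H) holds. Every solution is reduced, because a non-empty sum of distinct powers of a number of modulus at least $2$ does not vanish. By Theorem \ref{th:main} there is an absolute constant $C$ such that, for every $c$, the equation has at most $C^{k_1+k_2+k_3}$ solutions.

\end{document}
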